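\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\KK}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ch}{\operatorname{char}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\begin{document}

\title{Annihilators of cohomology and optimal bounds on Castelnuovo-Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

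Let $X\subsetneq\mathbf P^N_K$ be a nondegenerate, reduced and irreducible projective variety of dimension $d\ge1$ over an algebraically closed field $K$. Write $R$ for its coordinate ring and $\m$ for the homogeneous maximal ideal of $R$. The Castelnuovo-Mumford regularity $\reg(X)$ is the smallest $\ell$ such that $H^i(\mathcal I_X(\ell-i))=0$ for every $i\ge1$. It controls the degrees of the equations of $X$ and of all their syzygies (see \cite{EG}). Put
$$\rho(X)=\left\lceil\frac{\deg(X)-1}{\codim(X)}\right\rceil .$$
If $R$ is Cohen-Macaulay, Castelnuovo's method gives $\reg(X)\le\rho(X)+1$. We ask how much has to be added when $X$ has intermediate cohomology.

A subscheme $Y\subseteq\mathbf P^N_K$ is $k$-Buchsbaum if the forms of degree $k$ annihilate $\bigoplus_\ell H^i(\mathcal I_Y(\ell))$ for $1\le i\le\dim Y$. For $k\ge1$ and $1\le r\le d$, the variety $X$ is \emph{$(k,r)$-Buchsbaum} if $X\cap V$ is $k$-Buchsbaum for each complete intersection $V$ of codimension $0,\dots,r-1$ which meets $X$ properly (\cite{HMV}, \cite{HV}). Let $C(k,r,d)$ be the least integer such that
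$$\reg(X)\le\rho(X)+C(k,r,d)$$
for all these varieties.

For $r=1$, the estimate $C(k,1,d)\le\binom{d+1}2k-d+1$ of \cite{HV} was made linear in $d$ in \cite{HM} and \cite{NS1}, and Nagel and Schenzel \cite{NS2} reached $C(k,1,d)\le dk$. For general $r$, following \cite{HMV} and \cite{HV}, Miyazaki and Vogel \cite[(3.2), (3.3)]{MV} proved
\begin{equation}\label{old}
C(k,r,d)\le dk-r+1\qquad\text{and}\qquad C(1,r,d)\le\left\lceil d/r\right\rceil .
\end{equation}
Later work has dealt with extremal varieties and with divisors on rational normal scrolls (see, e.g., \cite{M1}, \cite{M2}). As far as we know, \eqref{old} has remained the best general result.

We improve \eqref{old} in two steps. Call $X$ \emph{$(k,r)$-standard} if the condition on $X\cap V$ holds whenever $V$ is cut out by forms of degree exactly $k$. Suppose that
\begin{equation}\tag{$*$}
\ch K=0,\quad\text{or}\quad \ch K>kr,\quad\text{or}\quad\min\{k,r\}=1 .
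\end{equation}
For the larger class of $(k,r)$-standard varieties we prove in (3.2) that
\begin{equation}\label{new}
\reg(X)\le\rho(X)+(k-1)d+\left\lceil\frac dr\right\rceil .
\end{equation}
This contains both inequalities of \eqref{old}, and it is optimal: in characteristic $0$ equality occurs for \emph{every} triple $(k,r,d)$, see (4.2). In particular, in characteristic $0$ we obtain the exact values $C(k,1,d)=dk$ and $C(1,r,d)=\lceil d/r\rceil$.

Complete intersections of smaller degree give a further gain. In (3.3) we prove, under $(*)$,
$$C(k,r,d)\le(k-1)d+\max\left\{1,\left\lceil\frac{d-(k-1)(r-1)}r\right\rceil\right\},$$
and, in every characteristic,
$$C(k,r,d)\le(k-1)d+\max\{1,\ d-k(r-1)\}.$$
Both bounds are strictly smaller than $dk-r+1$ whenever $k\ge2$ and $1<r<d$. For $d\le k(r-1)+1$ they equal $(k-1)d+1$. In that range the corresponding bound for modules is sharp, and the bound for varieties is within $k-1$ of the truth, see (4.3). We do not determine $C(k,r,d)$ exactly for $k,r\ge2$.

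Our method is to map free resolutions of powers of the maximal ideal into the dual of a free resolution of $R$. The main new ingredients are a comparison of such a resolution with the Koszul complex on all forms of degree $k$, and an induction which lowers the degrees of the complete intersection one unit at a time.

Section 2 contains the bounds for graded modules. One of them, (2.7), is the generalization asked for in Problem 1 of \cite{MV}. Section 3 applies them to varieties. In section 4 we construct the examples and list what remains open.

\section{Bounds on local cohomology}

In this section $K$ is any infinite field and $R=K[R_1]$ is a Noetherian graded algebra with homogeneous maximal ideal $\m$. Let $M$ be a finitely generated graded $R$-module of dimension $n>0$ which is generalized Cohen-Macaulay, that is, $H^j_\m(M)$ has finite length for $j<n$. We put
$$a_j(M)=\sup\{\ell;\ [H^j_\m(M)]_\ell\ne0\},\qquad \reg_i(M)=\max\{a_j(M)+j;\ i\le j\le n\},$$
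and $a(M)=a_n(M)$. Systems of parameters (s.o.p.) are homogeneous, and ${}^\vee$ is the graded $K$-dual.

\begin{definition}
Let $k\ge1$ and $1\le r\le n$. The module $M$ is \emph{$(k,r)$-Buchsbaum} (\cite{HMV}, \cite{HV}) if
\begin{equation}\label{ann}
\m^kH^j_\m(M/(f_1,\dots,f_q)M)=0\qquad(0\le j<n-q)
\end{equation}
for every part $f_1,\dots,f_q$ of an s.o.p.\ with $0\le q\le r-1$. It is \emph{$(k,r)$-standard} if this holds whenever $f_1,\dots,f_q$ all have degree $k$.
\end{definition}

\begin{remark}
The two notions coincide for $r=1$, and by \cite[(2.4)]{MV} also for $k=1$.
\end{remark}

All our upper bounds for varieties come from the next theorem.

\begin{theorem}
Let $0\le i<n$ and $s=n-i$. Let $x_1,\dots,x_s$ be linear forms which are part of an s.o.p.\ for $M$, and put $\sigma=a_i(M/(x_1,\dots,x_s)M)+i$.
\begin{enumerate}
\item If $M$ is $(k,r)$-standard and $(*)$ holds, then
$$\reg_i(M)\le\sigma+(k-1)s+\lceil s/r\rceil-1 .$$
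\item If $M$ is $(k,r)$-Buchsbaum, then
$$\reg_i(M)\le\sigma+(k-1)s+\max\{0,\ s-1-k(r-1)\}.$$
\item If $M$ is $(k,r)$-Buchsbaum and $(*)$ holds, then
$$\reg_i(M)\le\sigma+(k-1)s+\max\left\{0,\left\lceil\frac{s-1-k(r-1)}r\right\rceil\right\}.$$
\end{enumerate}
In each case it suffices to assume \eqref{ann} for $j\ge i$.
\end{theorem}

The proof needs four lemmas. Let $S=K[x_1,\dots,x_s]$ and $\n=(x_1,\dots,x_s)S$. For a complex $G$ of graded modules we set
$$\beta_j(G)=\sup\{j-\ell;\ [H_j(G)]_\ell\ne0\}.$$
If $f=f_1,\dots,f_q$ is part of an s.o.p., the higher homology of the Koszul complex $\KK(f;M)$ has finite length. In terms of hypercohomology we therefore have
\begin{equation}\label{hyper}
H^j_\m(M/fM)\cong\mathbb H^j_\m(\KK(f;M))\qquad(j\ge0).
\end{equation}

\begin{lemma}
There is a complex $F:0\to F_n\to\dots\to F_0\to0$ of graded free $S$-modules, not necessarily of finite rank, with the following properties.
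\begin{enumerate}
\item If $f=f_1,\dots,f_q$ is a regular sequence of forms in $S$ and $j\ge q$, then
$$H_j(F/fF)\cong H^{j-q}_\m(M/fM)^\vee(-\deg f_1-\dots-\deg f_q).$$
In particular $\beta_j(F)=a_j(M)+j$.
\item $[F_n]_\ell=0$ for $\ell<n-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the $x_j$ to a linear s.o.p., let $T=K[x_1,\dots,x_n]$, and let $P$ be the minimal free resolution of $M$ over $T$. Put $F_j=\operatorname{Hom}_T(P_{n-j},T(-n))$. Then 1) follows from \eqref{hyper}, local duality over $T$ and the self-duality of the Koszul complex.

The $F_j$ are free over $S$, bounded below, and finite-dimensional in each degree. So we may split off a contractible complex of $S$-modules and assume $\partial F\subseteq\n F$. This does not affect 1). Now
$$F_n/\n F_n=H_n(F/\n F)\cong H^i_\m(M/\n M)^\vee(-s),$$
which begins in degree $s-(\sigma-i)=n-\sigma$.
\end{proof}

Let $L$ be a complex of graded free modules over a polynomial ring $A$, with $L_0=A$. We say that a class $\psi\in[H_j(G)]_\delta$ \emph{extends to $L_{\le t}$} if there are $A$-linear maps $\phi_q:L_q\to G_{j+q}$ of degree $\delta$, for $0\le q\le t$, which commute with the differentials and for which $\phi_0(1)$ represents $\psi$. The case $t=1$ of the next lemma is a dual form of the estimates in \cite{NS2} and \cite[(2.5)]{MV}.

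\begin{lemma}
Let $A$ be a polynomial ring in $m$ variables, and let $L$ be the minimal free resolution of $A/A_+^a$, $a\ge1$. Let $G$ be a complex of graded free $A$-modules with $[G_\nu]_\ell=0$ for $\ell<\nu-\sigma$. Suppose that $1\le t\le\nu-j\le m$ and that $0\ne\psi\in[H_j(G)]_\delta$ extends to $L_{\le t}$. Then
$$j-\delta\le a-1+\max\{\sigma,\ \beta_l(G)+1;\ j+t\le l<\nu\}.$$
For $t=1$ the extension hypothesis just means that $A_+^a\psi=0$.
\end{lemma}

\begin{proof}
Assume that the inequality fails. For $q\ge1$ the module $L_q$ is generated in degree $a+q-1$. If $\phi_q$ has been defined and $t\le q<\nu-j$, then $\phi_q\partial$ takes the generators of $L_{q+1}$ to cycles of degree $\delta+a+q<j+q-\beta_{j+q}(G)$. These are boundaries, so $\phi_{q+1}$ exists. We thus reach $\phi_{\nu-j}$. This map is zero, because it takes the generators to degree $\delta+a+\nu-j-1<\nu-\sigma$.

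The complex $\operatorname{Hom}_A(L,G_l)$ is exact in cohomological degrees $<m$, since $G_l$ is free. Suppose that $\phi_{q+1}=0$, where $1\le q<\nu-j$. Then $\phi_q\partial=0$, so $\phi_q=h\partial$ for some $h:L_{q-1}\to G_{j+q}$. Replace $\phi_q$ by $0$ and $\phi_{q-1}$ by $\phi_{q-1}-\partial h$. The result is again an extension of $\psi$. Descending in this way we arrive at $\phi_1=0$. Then $\phi_0\partial=0$, so $\phi_0=0$ and $\psi=0$, a contradiction.
\end{proof}

Let $\KK=\bigwedge S_k\otimes_KS$ be the Koszul complex on all forms of degree $k$ in $S$. We write $[f]\in\KK_1$ for the generator belonging to $f\in S_k$. The following lemma is a chain level form of the spectral sequence criterion \cite[(2.6)]{MV}.

\begin{lemma}
Let $M$ be $(k,r)$-standard, $i\le j<n$ and $1\le t\le\min\{r,n-j\}$. Then every homogeneous class in $H_j(F)$ extends to $\KK_{\le t}$.
\end{lemma}

\begin{proof}
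Suppose that $\phi_0,\dots,\phi_{q-1}$ have been found, where $1\le q\le t$, and put $l=j+q-1$. We must show that the linear map $\Phi:\bigwedge^qS_k\to H_l(F)$ induced by $\phi_{q-1}\partial$ vanishes. Since $q\le s$ and $K$ is infinite, $\bigwedge^qS_k$ is spanned by the products $\omega=f_1\wedge\dots\wedge f_q$ of regular sequences. For such a product, $\Phi(\omega)$ maps to zero in $H_l(F/(f_1,\dots,f_q)F)$. For $0\le p<q$ the kernel of
$$H_l(F/(f_1,\dots,f_p)F)\longrightarrow H_l(F/(f_1,\dots,f_{p+1})F)$$
is $f_{p+1}H_l(F/(f_1,\dots,f_p)F)$. It is zero by (2.3) and \eqref{ann}, as $p\le r-1$ and $j\le l-p<n-p$. Hence $\Phi(\omega)=0$.
\end{proof}

To combine (2.4) and (2.5) we have to pass from $\KK$ to a resolution. The complex $\KK$ is far from exact when $k\ge2$: its homology contains the syzygies of the Veronese ring (see \cite{BCR}). However, it has no homology in the weights which matter here.

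\begin{lemma}
Assume $(*)$. Let $1\le t\le\min\{r,s\}$, put $a=t(k-1)+1$, and let $L$ be the minimal free resolution of $S/\n^a$. Then the identity of $S$ extends to a homogeneous map of complexes $L_{\le t}\to\KK_{\le t}$.
\end{lemma}

\begin{proof}
If $k=1$ or $t=1$, then $L_{\le t}=\KK_{\le t}$. So let $\ch K$ be $0$ or greater than $tk$. Then polynomial representations of $GL(S_1)$ of degree at most $tk$ are semisimple, and the Schur modules of these degrees are irreducible \cite{Gr}. By \cite{BE}, $L$ is an equivariant complex with $L_q=Y_q\otimes_KS$ for $1\le q\le s$, where $Y_q$ is the Schur module of highest weight $(a,1^{q-1})$. For $q\le t$ its degree $a+q-1$ is at most $tk$.

\smallskip
\noindent{\bf Claim:} If $q\ge1$, every cycle $z\in\KK_{q-1}$ of multidegree $(\mu_1,\dots,\mu_s)$ with $\mu_1>q(k-1)$ is a boundary.
\smallskip

Use the monomial basis of $S_k$ and write $z=z_0+[x_1^k]\wedge z_1$, where $z_0$ and $z_1$ do not involve $[x_1^k]$. A product of $q-1$ monomials of degree $k$, all different from $x_1^k$, has degree at most $(q-1)(k-1)$ in $x_1$. Hence $z_0=x_1^kz'$ for some $z'$. Then
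$$z-\partial([x_1^k]\wedge z')=[x_1^k]\wedge z'',\qquad z''=z_1+\partial z',$$
is a cycle. The part of its boundary not involving $[x_1^k]$ is $x_1^kz''$. So $z''=0$, which proves the claim.

Now suppose that equivariant maps $\alpha_p:L_p\to\KK_p$ commuting with the differentials are given for $p<q$, where $1\le q\le t$. Then $\alpha_{q-1}\partial$ induces an equivariant map $Y_q\to H_{q-1}(\KK)$. Since $a>q(k-1)$, it kills the highest weight vector by the claim. It is therefore zero. So $\alpha_{q-1}\partial(Y_q)\subseteq\partial\KK_q$, and semisimplicity provides an equivariant lift $\alpha_q$.
\end{proof}

\begin{proof}[Proof of (2.2)]
Write $\beta_j=\beta_j(F)=a_j(M)+j$. By (2.3) we have $\beta_n\le\sigma$.

We begin with 1). Let $1\le u\le s$ and $t=\min\{r,u\}$. By (2.5) and (2.6), every homogeneous class in $H_{n-u}(F)$ extends to $L_{\le t}$, where $a=t(k-1)+1$. Lemma (2.4) with $\nu=n$ gives
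\begin{equation}\label{block}
\beta_{n-u}\le t(k-1)+\max\{\sigma,\ \beta_{n-v}+1;\ 1\le v\le u-t\}.
\end{equation}
Induction on $u$ yields $\beta_{n-u}\le\sigma+(k-1)u+\lceil u/r\rceil-1$, and 1) follows.

We turn to 2). Consider the ideals $I=(x_1^{e_1},\dots,x_q^{e_q})\subseteq S$ with $0\le q\le\min\{r-1,s\}$ and $1\le e_p\le k$. Put
$$w(I)=k(r-1-q)+\sum_{p=1}^q(e_p-1),$$
$$b(u,w)=\sigma+(k-1)u+\max\{0,u-1-w\}.$$
We shall prove that
\begin{equation}\label{descent}
\beta_{n-u}(F/IF)\le b(u,w(I))\qquad(0\le u\le s-q).
\end{equation}
The case $I=0$ gives 2). We use induction on $u+w$, where $w=w(I)$. The case $u=0$ follows from (2.3). So let $u\ge1$ and $j=n-u$. As $j-q\ge i$, we have $\n^kH_j(F/IF)=0$ by (2.3) and \eqref{ann}. Also $F/IF$ is a complex of free modules over $K[x_{q+1},\dots,x_s]$, and this ring has at least $u$ variables. Thus (2.4) applies to it with $\nu=n$.

\emph{Case 1: $q<r-1$.} Put $I'=I+(x_{q+1}^k)$, so that $w(I')=w-1$. The connecting map $H_{j+1}(F/I'F)\to H_j(F/IF)(-k)$ is surjective. Hence
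$$\beta_j(F/IF)\le b(u-1,w-1)+k-1=b(u,w).$$

\emph{Case 2: $q=r-1$ and all $e_p=1$.} Here $w=0$, and (2.4) with $t=1$ and $a=k$ gives
$$\beta_j(F/IF)\le k-1+\max\{\sigma,\ b(v,0)+1;\ 1\le v<u\}=b(u,0).$$

\emph{Case 3: some $e=e_p$ is at least $2$.} Put $y=x_p$. Let $I'$ and $I''$ arise from $I$ on replacing $y^e$ by $y^{e-1}$ and by $y$, respectively. Then $w(I')=w-1$ and $w(I'')=w-e+1$, and we have exact sequences
\begin{gather*}
0\to(F/I''F)(1-e)\xrightarrow{\,y^{e-1}\,}F/IF\to F/I'F\to0,\\
0\to(F/I'F)(-1)\xrightarrow{\ y\ }F/IF\to F/I''F\to0 .
\end{gather*}
Take $z\in[H_j(F/IF)]_\delta$ with $j-\delta>b(u,w)$, and let $\bar z$ be its image in $H_j(F/I''F)$. We must show that $z=0$.

Let $g\in S_{k-e+1}$. The first sequence maps $g\bar z$ to $y^{e-1}gz=0$. So $g\bar z$ comes from $[H_{j+1}(F/I'F)]_{\delta+k}$. This space is zero, because
$$j+1-\delta-k>b(u,w)+1-k=b(u-1,w-1).$$
Thus $\n^{k-e+1}\bar z=0$. If $\bar z\ne0$, then (2.4), with $t=1$ and $a=k-e+1$, gives
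$$j-\delta\le k-e+1+b(u-1,w-e+1)\le b(u,w).$$
For the last step we used $\max\{0,u-1-w+(e-2)\}\le\max\{0,u-1-w\}+e-2$. This contradiction shows that $\bar z=0$.

By the second sequence, $z$ now comes from $[H_j(F/I'F)]_{\delta-1}$. This space is zero too, because $j-\delta+1>b(u,w)+1\ge b(u,w-1)$. So $z=0$, and \eqref{descent} is proved.

For 3), put $u_0=k(r-1)+1\ge r$ and $\epsilon(u)=\max\{0,\lceil(u-u_0)/r\rceil\}$. We need $\beta_{n-u}\le\sigma+(k-1)u+\epsilon(u)$ for $u\le s$. If $u\le u_0$, this is \eqref{descent} with $I=0$. If $u>u_0$, it follows by induction from \eqref{block} with $t=r$, since $\epsilon(u)=\epsilon(u-r)+1$.
\end{proof}

The same lemmas give a bound in terms of the $a$-invariant.

\begin{corollary}
If $M$ is $(k,r)$-standard and $(*)$ holds, then for $1\le i\le n$
$$\reg_i(M)\le a(M)+n+(k-1)(n-i)+\left\lceil\frac{n-i}r\right\rceil .$$
\end{corollary}

\begin{proof}
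Form $F$ from a full linear s.o.p., so that $S$ has $n$ variables. Let $1\le u<n$ and $t=\min\{r,u\}$. Since $F_{n+1}=0$, we may apply (2.4) with $j=n-u$, $\nu=n+1$ and $\sigma$ arbitrarily small. Together with (2.5) and (2.6) it gives
$$\beta_{n-u}(F)\le t(k-1)+1+\max\{\beta_{n-v}(F);\ 0\le v\le u-t\}.$$
As $\beta_n(F)=a(M)+n$, the assertion follows by induction on $u$.
\end{proof}

\begin{remark}
For $r=1$ this is the bound of \cite{NS2} recalled in \cite[(2.11)]{MV}, and for $k=1$ it is \cite[(2.12)]{MV}.
\end{remark}

\section{Bounds on Castelnuovo-Mumford regularity}

Let $X$, $R$ and $d$ be as in the introduction, so that $\reg(X)=\reg_1(R)+1$. The variety $X$ is $(k,r)$-Buchsbaum, or $(k,r)$-standard, exactly when $R$ satisfies the corresponding conditions \eqref{ann} for $j\ge1$. Put
$$s=d+1-\depth(R).$$
Then $0\le s\le d$. If $s=0$, we know that $\reg(X)\le\rho(X)+1$, so we assume $s\ge1$. The bounds below are nondecreasing in $s$, and those of the introduction follow on replacing $s$ by $d$.

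We recall the following known fact, which is also used in \cite{MV}.

\begin{lemma}
For general linear forms $x_1,\dots,x_s$ we have
$$a(R/(x_1,\dots,x_s)R)+d+1-s\le\rho(X).$$
\end{lemma}

\begin{proof}
A general linear section $\Gamma$ of $X$ of dimension $0$ satisfies $\reg(\Gamma)\le\rho(X)+1$. This is Castelnuovo's bound; see \cite{Ba} and \cite{BM} for positive characteristic. Thus $a(R/(x_1,\dots,x_d)R)+1\le\rho(X)$. By the long exact sequence of local cohomology, factoring out a linear parameter raises the $a$-invariant by at least $1$.
\end{proof}

\begin{theorem}
If $X$ is $(k,r)$-standard and $(*)$ holds, then
$$\reg(X)\le\left\lceil\frac{\deg(X)-1}{\codim(X)}\right\rceil+(k-1)s+\left\lceil\frac sr\right\rceil .$$
If $\ch K=0$, equality is attained for all $k\ge1$ and all $r$, $s$, $d$ with $1\le r,s\le d$.
\end{theorem}

\begin{proof}
Apply (2.2.1) to $M=R$ with $i=\depth(R)\ge1$, and use (3.1). Equality is shown in (4.2).
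\end{proof}

\begin{theorem}
Let $X$ be $(k,r)$-Buchsbaum. In every characteristic,
$$\reg(X)\le\rho(X)+(k-1)s+\max\{1,\ s-k(r-1)\}.$$
If $(*)$ holds, then
$$\reg(X)\le\rho(X)+(k-1)s+\max\left\{1,\left\lceil\frac{s-(k-1)(r-1)}r\right\rceil\right\}.$$
\end{theorem}

\begin{proof}
Argue in the same way with (2.2.2) and (2.2.3).
\end{proof}

\begin{remark}
The constant in \cite[(3.2)]{MV} is $sk-r+1$. It has to be read with $r\le s$, as (4.2) with $k=1$ shows. It exceeds the constant of our (3.2) by $s-r+1-\lceil s/r\rceil$. This difference is nonnegative, and it is positive when $2\le r\le s-2$. For instance, if $k=3$, $r=3$ and $s=d=13$, the constants of \cite{MV}, (3.2) and (3.3) are $37$, $31$ and $29$.
\end{remark}

\section{Examples and open problems}

In this section $K$ is algebraically closed of characteristic $0$, $S=K[x_1,\dots,x_d]$ and $\n=S_+$. We first show how to produce varieties with prescribed cohomology and small $\rho(X)$.

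Let $\Lambda$ be a finite-dimensional local $K$-algebra and $D=S\otimes_K\Lambda$, with $\Lambda$ in degree $0$. Let $U\subseteq\Lambda$ be a subspace, $\kappa\ge1$ and $c\in D_\kappa$. Write $U^l$ for the span of the $l$-fold products of elements of $U$. With a new variable $y$ of degree $1$, put
$$Q=yD[y]\Big/\Big(y(y^\kappa-c)D[y]+\sum_{l\ge1}y^lS\otimes U^l\Big).$$
This is a module over $S[yU]$, and it is finitely generated over $S$.

\begin{proposition}
Suppose that $\kappa=1$ or $1\in U$. Then there is a nondegenerate projective variety $X$ of dimension $d$ with $\rho(X)=\kappa+1$ whose coordinate ring $R$ contains $S$ and fits into an exact sequence
$$0\to R\to\tilde R\to Q\to0 .$$
Here $\tilde R$ is a finite Cohen-Macaulay $R$-module of dimension $d+1$, and $R_1$ acts on $Q$ as $S_1+yU$ does. In particular $H^{j+1}_\m(R)\cong H^j_\n(Q)$ for $j<d$.
\end{proposition}

\begin{proof}
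Write $\Lambda$ as a quotient of $K[z_1,\dots,z_v]/(z_1,\dots,z_v)^\nu$ with $\nu\ge2$. The substitution $z_p\mapsto t^{\nu^v+\nu^{p-1}}$ embeds the latter ring in $K[t]/(t^h)$, where $h=\nu^{v+1}$. Let $\OO\subseteq K[t]$ be the preimage of this subring. Then $\OO$ is spanned by monomials, and $\Lambda=\OO/\mathfrak a$ with $t^hK[t]\subseteq\mathfrak a$. A subscript ${\le l}$ will refer to the degree in $t$.

Choose $b\ge h$ prime to $\kappa$. Lift $c$ to $S_\kappa\otimes\OO_{\le h-1}$, add $x_1^\kappa t^b$, and call the result $\hat c$. The polynomial $\varphi=y^\kappa-\hat c$ is irreducible in $S[t,y]$, because the degree $b$ of $\hat c$ in $t$ is prime to $\kappa$. For $m\ge2h+b$ put
$$B=\bigoplus_{l\ge0}y^lS\otimes\OO_{\le lm},\qquad B'=\bigoplus_{l\ge1}y^lS\otimes\OO_{\le lm-b},$$
graded by $\deg t=0$. Let $\tilde R$ be the image of the ring $B$ in the domain $S[t,y]/(\varphi)$.

We claim that $\tilde R=B/\varphi B'$. If $\varphi g\in B$, then $g\in(S\otimes\OO)[y]$, since $\varphi$ is monic in $y$. Give $t$, $y$ and the $x_p$ the weights $1$, $-m$ and $0$. Then $B$ and $B'$ consist of the elements of $(S\otimes\OO)[y]$ of weight at most $0$ and at most $-b$, respectively. As $\varphi$ has weight $b$, the claim follows.

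Both $B$ and $B'$ are free of rank $m$ over $S[y,yt^m]$. Indeed, let $j$ run through the least exponents occurring in $\OO$ in the residue classes modulo $m$. Then the monomials $y^{\lceil j/m\rceil}t^j$ form a basis of $B$, and the $y^{\lceil(j+b)/m\rceil}t^j$ form a basis of $B'$. So $\tilde R$ is Cohen-Macaulay of dimension $d+1$. Its multiplicity is $\kappa m+b$, since for large $l$
$$\dim_K\OO_{\le lm}-\dim_K\OO_{\le(l-\kappa)m-b}=\kappa m+b .$$

Let $\hat U$ be the preimage of $U$ in $\OO_{\le m}$. Put $R=S[y\hat U]\subseteq\tilde R$ and $X=\operatorname{Proj}R$. Let $J\subseteq\tilde R$ be the image of the ideal $\bigoplus_{l\ge1}y^lS\otimes\mathfrak a_{\le lm}$ of $B$. We show that $y^l\mathfrak a_{\le lm}\subseteq R$ by induction on $l$, the case $l=1$ being clear. Since $yt^j\in R$ for $h\le j\le m$, we have $y^lt^j\in R$ for $lh\le j\le lm$. It remains to treat $y^lg$ with $g\in\mathfrak a_{\le lh}$ and $l\ge2$. If $1\in U$, then $y\in R$ and $y^lg=y\cdot y^{l-1}g$. If $\kappa=1$, then $y^lg=y^{l-1}\hat cg$. In both cases the induction hypothesis applies, because $lh+b\le(l-1)m$. Hence $J\subseteq R$.

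As $m-b\ge h$, we have
$$\tilde R/J=S\oplus\big(yD[y]/y(y^\kappa-c)D[y]\big),$$
and $R/J$ is the subring generated by $S$ and $yU$. So $\tilde R/R=Q$. It follows that $\tilde R$ is finite over $R$, that $\dim X=d$, and that $\deg X=\kappa m+b$.

Finally, $\varphi B'$ vanishes in degree $1$, so $R_1=S_1\oplus y\hat U$. Thus $\codim X=m-\gamma$, where $\gamma=\dim_KK[t]/\OO+\dim_K\Lambda/U$ does not depend on $m$. For large $m$ we get $\kappa<(\deg X-1)/\codim X\le\kappa+1$.
\end{proof}

Both examples start from the following observation. Let $1\le s\le d$, and let $F_s\to\dots\to F_0=S$ be a complex of graded free $S$-modules of finite rank. Suppose that $H_l(F)$ has finite length for $l<s$ and that $F_s$ is generated in a single degree $\delta$. Away from $\n$ the dual complex is exact except at $F_s^*$. By the acyclicity lemma \cite{PS} it resolves its last cokernel. Shift this cokernel so that it is generated in degree $1$, and call it $M$. Local duality gives $H^j_\n(M)=0$ for $j<d-s$, and
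\begin{equation}\label{dual}
H^{d-s+l}_\n(M)\cong H_l(F)^\vee(-\eta),\qquad\eta=\delta+1-d,\quad0\le l\le s .
\end{equation}
If $F_{s-1}$ is generated in degree $\delta-e$, we can write
\begin{equation}\label{pres}
M=\big(S(-1)\otimes E\big)\Big/\Big\langle\sum_{|\alpha|=e}x^\alpha\otimes\lambda_{p,\alpha};\ p=1,\dots,v\Big\rangle
\end{equation}
with a finite-dimensional vector space $E$ and $\lambda_{p,\alpha}\in E$.

The first example shows that (3.2) is sharp in all cases.

\begin{example}
Let $k\ge1$ and $1\le r,s\le d$. Put $\delta_l=lk+\lceil l/r\rceil-1$ for $l\ge0$. Start with $Z_0=F_0=S$. For $l=1,\dots,s$ let $F_l$ be a minimal free cover of the truncation $(Z_{l-1})_{\ge\delta_l}$, and let $Z_l\subseteq F_l$ be the kernel. A truncation of a module with linear resolution has a linear resolution \cite{EG}. So, by induction, $F_l$ is generated in degree $\delta_l$ for $l\ge1$, and $Z_l$ is generated in degree $\delta_l+1$ with linear resolution. Hence $H_0(F)=S/\n^k$, and for $l<s$ the module $H_l(F)$ lives in degrees strictly between $\delta_l$ and $\delta_{l+1}$. Let $M$ be the module \eqref{pres}. Here $1\le e\le\delta_s-\delta_{s-1}$.

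Consider the algebra
$$K[\tau_1,\dots,\tau_d,u_1,\dots,u_v]\big/\big((\tau_1,\dots,\tau_d)^{e+1},\ u_p^{e+2},\ u_pu_{p'}\ (p\ne p')\big),$$
bigraded by the degrees in $\tau$ and in $u$. Its component of bidegree $(e,e+1)$ lies in the socle. Form $\Lambda$ by replacing this component with $E$, by means of the linear map $\binom e\alpha\tau^\alpha u_p^{e+1}\mapsto\lambda_{p,\alpha}$. Take $\kappa=1$, $c=\sum x_j\tau_j$ and $U=\langle u_1,\dots,u_v\rangle$. Proposition (4.1) gives a variety $X$ with $\rho(X)=2$.

In this situation $Q$ is the quotient of $D(-1)$ by the $S$-span of the elements $c^ju_p^{j+1}$, $0\le j\le e$. These have bidegree $(j,j+1)$. So, as an $S$-module, $Q$ is the direct sum of $M$, a free module, and copies of modules $N_j$ with $1\le j<e$. Here $N_j$ is generated in degree $1$ and has a single relation, whose entries form a basis of $S_j$. Its only local cohomology below $H^d_\n$ is
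$$H^{d-1}_\n(N_j)=(0:_{H^d_\n(S)}\n^j)(-j-1),$$
which lives in degrees $2-d,\dots,j+1-d$. With \eqref{dual} we conclude that $\depth(R)=d+1-s$, that $a_{d+1-s}(R)=\eta=\delta_s+1-d$, and that
\begin{equation}\label{window}
[H^{d+1-s+l}_\m(R)]_\ell\ne0\ \Longrightarrow\ \eta-\delta_{l+1}<\ell<\eta-\delta_l\qquad(0\le l<s).
\end{equation}

We check that $R$ is $(k,r)$-standard. Let $f=f_1,\dots,f_q$ be part of an s.o.p.\ of degree $k$, with $q\le r-1$, and let $0\le j\le d-q$. By \eqref{hyper}, the truncations of $\KK(f;R)$ induce a filtration
$$0=W_{-1}\subseteq W_0\subseteq\dots\subseteq W_q=H^j_\m(R/fR)$$
by graded submodules, in which $W_p/W_{p-1}$ is a subquotient of a sum of copies of $H^{j+p}_\m(R)(-pk)$. Suppose that $p'\le p$, that the degree $\ell$ occurs in $W_p/W_{p-1}$, and that $\ell'$ occurs in $W_{p'}/W_{p'-1}$. Put $l=j+p-(d+1-s)$ and $l'=l-(p-p')$. Since $p-p'+1\le r$, we have $\delta_{l+1}-\delta_{l'}\le(p-p'+1)k+1$. So \eqref{window} gives
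$$\ell'-\ell\le\delta_{l+1}-\delta_{l'}-2-(p-p')k\le k-1 .$$
Thus a homogeneous element of $W_p\setminus W_{p-1}$ of degree $\ell$ is killed by $R_k$, because $[W_p]_{\ell+k}=0$. This proves \eqref{ann}.

Finally
$$\reg(X)\ge\eta+(d+1-s)+1=\rho(X)+(k-1)s+\lceil s/r\rceil ,$$
so equality holds in (3.2).
\end{example}

\begin{remark}
If $r=1$ or $k=1$, this variety is $(k,r)$-Buchsbaum. Hence $C(k,1,d)=dk$ and $C(1,r,d)=\lceil d/r\rceil$. In view of (3.1), it also follows that \cite[(2.8)]{MV} is sharp for $r=1$ and all $k$ and $d$. This supplies the examples sought in Problem 2 of \cite{MV}.

If $s<d$, the module $M$ of (4.2) has dimension $d$, and $a(M)=-d$ by \eqref{dual}. It is $(k,r)$-standard by the same argument, and it gives equality in (2.7) with $i=d-s$.
\end{remark}

The second example concerns the full $(k,r)$-Buchsbaum condition.

\begin{example}
Let $\KK$ be the Koszul complex on $S_k$ and take $F=\KK_{\le s}$, where $1\le s\le d$. Then $\delta=sk$ and $e=k$, and \eqref{dual} gives
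$$a_{d-s}(M)+d-s=(k-1)s+1 .$$
Let $g=g_1,\dots,g_q$ be arbitrary forms in $S$, and let $j+q<d$. Up to a shift, $\mathbb H^j_\n(\KK(g;M))$ is dual to $H_l(\KK(g;S)\otimes F)$, where $l=s+q+j-d<s$. In this range we may replace $F$ by $\KK$. Hence
\begin{equation}\label{kill}
\n^k\,\mathbb H^j_\n(\KK(g;M))=0\qquad(j+q<d).
\end{equation}
So $M\oplus S(-1)$ is a $(k,d)$-Buchsbaum module of dimension $d$. It is generated in degree $1$, so $\sigma\le1$. Therefore it gives equality in (2.2.2) and (2.2.3) whenever $s\le k(r-1)+1$.

To obtain a variety, let $\Lambda=K\oplus\Lambda_1\oplus E$, where $\Lambda_1$ has a basis consisting of $u_1,\dots,u_v$ and symbols $\tau_\alpha$, $|\alpha|=k$. Put $u_p\tau_\alpha=\lambda_{p,\alpha}$, and let all other products of basis elements of $\Lambda_1\oplus E$ be zero. Take $\kappa=k$, $c=\sum x^\alpha\tau_\alpha$ and $U=K\oplus\Lambda_1$. Every basis element of $F_s$ has nonzero boundary, and these boundaries are linearly independent over $K$. So the $\lambda_{p,\alpha}$ span $E$, and $U^2=\Lambda$. Hence $Q=M$, with $yU$ acting as zero.

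Let $X$ be the variety given by (4.1), so that $\rho(X)=k+1$. Let $f=f_1,\dots,f_q$ be part of an s.o.p.\ of $R$. Since $\tilde R$ is Cohen-Macaulay, \eqref{hyper} gives
$$H^j_\m(R/fR)\cong\mathbb H^{j-1}_\n(\KK(g;M))\qquad(0\le j\le d-q),$$
where $g_p\in S$ acts on $M$ as $f_p$ does. By \eqref{kill}, $X$ is $(k,d)$-Buchsbaum. Moreover $\reg(X)\ge(k-1)s+3$. Taking $s=d$ we obtain, for all $r$,
$$C(k,r,d)\ge(k-1)(d-1)+1 .$$
\end{example}

We end with three questions which our results leave open.

\begin{problem}
Determine $C(k,r,d)$ for $k,r\ge2$. If $d\le k(r-1)+1$, it lies between $(k-1)(d-1)+1$ and $(k-1)d+1$. For fixed $k$ and $r$, does $C(k,r,d)/d$ tend to $k-1+1/r$?
\end{problem}

\begin{problem}
Decide whether the inequality of (3.2) holds without $(*)$. This hypothesis enters only through (2.6).
\end{problem}

\begin{problem}
The varieties of (4.2) are not normal. Find the optimal constant for smooth $(k,r)$-standard varieties.
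\end{problem}

\end{document}
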